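\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\Real}{\mathbb R}

\begin{document}

\title{A short proof of Jun's theorem on the $(-2,3,7)$-pretzel knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Jun's theorem that $p/q$-surgery on the $(-2,3,7)$-pretzel knot carries no Reebless foliation when $p$ is odd, $p/q>18$ and $p/q\ne 37/2$.
\end{abstract}
\maketitle

%-------------------------------------------------------------------
\section{Introduction}

A Reebless foliation of a closed orientable 3-manifold puts strong restrictions on the fundamental group. By Novikov's theorem \cite{No}, the leaves of the lifted foliation of the universal cover form a simply connected 1-manifold, in general not Hausdorff, on which the group acts. Roberts, Shareshian and Stein \cite{RSS} studied such actions and found the first closed hyperbolic 3-manifolds without Reebless foliations. Fenley \cite{Fe} carried their method over to essential laminations.

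Write $E_K$ for the exterior of the $(-2,3,7)$-pretzel knot and $E_K(p/q)$ for its Dehn filling of slope $p/q$, where $p,q$ are coprime and $q>0$. The slopes $18$ and $19$ give lens spaces \cite{FS}, while $16$, $37/2$ and $20$ give toroidal manifolds \cite{HO}. We reprove the following theorem of Jun \cite{Jun}.

\begin{thm}[\textbf{Main Theorem}]
Suppose that $p$ is odd, $p/q>18$ and $p/q\ne37/2$. Then there is no Reebless foliation on $E_K(p/q)$.
\end{thm}

It is a consequence of a fixed point theorem. Oriented trees are defined in Section \ref{sec:action}.

\begin{thm}\label{thm:tree}
Suppose that $p/q>18$ and $p/q\ne 37/2,\,20$. Then every orientation preserving action of $\pi_1(E_K(p/q))$ on an oriented tree has a global fixed point.
\end{thm}

We know of two earlier routes to the Main Theorem. Jun first treats actions on $\Real$, and then goes through a long list of configurations of axes, bridges and nonseparated points. Kronheimer, Mrowka, Ozsv\'ath and Szab\'o \cite{KMOS} exclude transversely orientable taut foliations on large surgeries by means of contact structures, symplectic fillings and the exact triangle in monopole Floer homology. To pass from taut to Reebless foliations one must also exclude torus leaves, using the list of boundary slopes \cite{HO}. Floer homology reaches some smaller slopes as well, which we do not consider. For actions on $\Real$ alone, Nakae \cite{Na} and Nie \cite{Ni} have extended Jun's computation to other pretzel knots.

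Our proof uses a presentation of the knot group and classical facts about foliations, and needs neither Floer homology nor boundary slopes. The group is generated by the core $k$ of the filling and one more element. The new point is to choose this element $j$ so that
\[
jk^{-q}j=k^rj^{-3}k^r,\qquad j^2k^qj^{-1}k^qj^2k^q=k^r\qquad(r=p-18q).
\]
We then compare $j$ and $k$ at one suitably chosen point of the tree. There are four possibilities, and each has a short argument. Actions on $\Real$ need no separate treatment.

The general strategy, the element $k$ and the passage from the leaf space to a tree come from \cite{RSS}. Working entirely in the tree, with local axes, follows \cite{Fe}. Our function $d$ is a variant of the count of nonseparated pairs used in \cite{RSS,Jun}, and Jun also meets the slopes $37/2$ and $20$ through such a count. Lemma \ref{lem:positive} and part (1) of the proof of Lemma \ref{lem:axes} are order arguments of the kind found in \cite{Jun,Na,Ni}.

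Section \ref{sec:group} derives the relations. Section \ref{sec:action} introduces oriented trees and reduces the Main Theorem to Theorem \ref{thm:tree}. Section \ref{sec:fixed} deals with a point fixed by $k$. Section \ref{sec:moved} deals with a point on an axis of $k$ and completes the proof.

%-------------------------------------------------------------------
\section{Fundamental group}\label{sec:group}

In this section we choose the generators. We start from the presentation, meridian and longitude recorded in \cite{Jun}:
\[
\pi_1(E_K)=\langle a,b\mid a^2ba^2b^2a^{-1}b^2\rangle,\qquad m=a^{-1}b^{-2},\qquad l=ab^{-1}a^2m^{-18}.
\]
(Nakae \cite[Proposition 2.1]{Na} derives from a knot diagram the presentation $\langle m,w\mid wmw^3mw=mwmw^2mwm\rangle$, with $m^{19}l=wmw^3mw^3mw$. The substitution $a=wmw$, $b=(wm)^{-1}$ turns it into the one above.)

Let $G=\pi_1(E_K(p/q))$ with $p/q>18$, and put $r=p-18q$. Then $q$ and $r$ are coprime and positive. In $G$ the elements $m$ and $l$ commute and $m^pl^q=1$, so $m=k^q$ and $l=k^{-p}$ for some $k$. Put $v=(m^{18}l)^{-1}$. Thus
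\begin{equation}\label{eq:basic}
m=k^q,\qquad v=k^r,\qquad b=a^2va.
\end{equation}

\begin{lem}\label{lem:relations}
The group $G$ is generated by $k$ and $j=a^2mv$, and
\begin{gather}
a^2=j(mv)^{-1},\qquad j^2=m^{-1}av,\qquad b^{-2}=am,\label{eq:squares}\\
jm^{-1}j=vj^{-3}v,\label{eq:A}\\
j^2mj^{-1}mj^2m=v.\label{eq:B}
\end{gather}
\end{lem}

\begin{proof}
The first and last identities in \eqref{eq:squares} are the definitions of $j$ and $m$. The relator says that $ab^{-2}a^{-2}=b^2a^2b$. Hence
\[
a^2mva^2=(ab^{-2}a^{-2})ba=b^2a^2b^2a=m^{-1}am^{-1},
\]
and multiplying on the right by $mv$ gives $j^2=m^{-1}av$. So $a$, and then $b$, lie in $\langle j,k\rangle$. Next, $j^3=(a^2vm)(m^{-1}av)=bv$. Therefore
\begin{gather*}
jm^{-1}j=(a^2va)(am)v=b^{-1}v=vj^{-3}v,\\
(j^2m)\,j^{-1}\,(mj^2m)=(m^{-1}avm)\,(vm)^{-1}a^{-2}\,(avm)=v.\qedhere
\end{gather*}
\end{proof}

%-------------------------------------------------------------------
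\section{Group action on oriented trees}\label{sec:action}

We collect the facts about trees that we need, and then apply them to the leaf space. Groups act on the left.

A \emph{tree} is a set $T$ in which any two points $x,y$ are joined by a \emph{segment} $[x,y]=[y,x]$, ordered from $x$ to $y$ like a compact real interval. We require that each closed subinterval of a segment be the segment between its endpoints, and that
\begin{equation}\label{eq:tree}
[x,z]\subset[x,y]\cup[y,z].
\end{equation}
No metric is given. An automorphism is a bijection $g$ with $g[x,y]=[gx,gy]$.

If $[x,t)=[x,t')\neq\emptyset$, then $t=t'$: indeed $[t,t']\subset[t,s]\cup[s,t']$ for all $s\in[x,t)$, so $[t,t']\subset\{t,t'\}$. It follows that a nonempty intersection of two segments is a segment. By \eqref{eq:tree}, the segments $[x,y]$, $[y,z]$, $[z,x]$ then have a common point, the \emph{median} of $x,y,z$.

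A \emph{direction} at $z$ is a class of $T\setminus\{z\}$ under the equivalence relation $z\notin[x,y]$. Directions are convex. A convex set that meets both a direction at $z$ and its complement contains $z$. When the point $z$ is understood and $gz\ne z$, we write $\delta(g)$ for the direction at $z$ containing $gz$. If $x\notin\delta(g^{-1})$, then $z\in[g^{-1}z,x]$ and so $gz\in[z,gx]$. This gives the usual ping-pong inclusion
\begin{equation}\label{eq:ping}
g\bigl(T\setminus\delta(g^{-1})\bigr)\subset\delta(g).
\end{equation}

If $\delta(g)\ne\delta(g^{-1})$, the segments $g^i[z,gz]$ fit end to end. Their union $A$ is a convex copy of $\Real$, which we order so that $g$ moves every point forward. We call $A$ an \emph{axis} of $g$. (It is a local axis in the sense of \cite{RSS}; $g$ may have other axes, and fixed points too.) At each point of $A$ there are a forward and a backward direction, and we call all other directions there \emph{branches} of $A$. Branches are disjoint from $A$ and from each other. No nonzero power of $g$ preserves a branch.

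\begin{lem}\label{lem:dichotomy}
Let $g$ be an automorphism and $y\in T$. Then $g$ fixes a point of $[y,gy]$, or there is a point $z$ on an axis of $g$ such that $y$ equals $z$ or lies in a branch at $z$.
\end{lem}

\begin{proof}
Let $z$ be the median of $g^{-1}y,y,gy$. Both $z$ and $gz$ lie in $[y,gy]$, which we order from $y$ to $gy$. If $gz\le z$, the intermediate value theorem for $g\colon[y,z]\to[y,gy]$ gives a fixed point. If $z<gz$, then $gz\in(z,gy]$ and $g^{-1}z\in[g^{-1}y,z)$. So $\delta(g)$ contains $gy$ and $\delta(g^{-1})$ contains $g^{-1}y$. As $z$ is the median, these directions are distinct and neither contains $y$.
\end{proof}

Now give every direction a sign. A segment $[x,y]$ with $x\ne y$ is \emph{monotone} if, at its points, all directions containing $x$ have one sign and all directions containing $y$ have the other. The tree is \emph{oriented} if every nondegenerate segment can be cut into finitely many monotone ones. An action is \emph{orientation preserving} if it preserves the signs.

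Let $d(x,y)$ be the least number of monotone pieces of $[x,y]$, with $d(x,x)=0$. Call $z\in(x,y)$ a \emph{cusp} of $[x,y]$ if the directions at $z$ containing $x$ and $y$ have the same sign. For $x\ne y$, the number of cusps is $d(x,y)-1$. So for $z\in[x,y]$,
\begin{equation}\label{eq:add}
d(x,z)+d(z,y)-d(x,y)\in\{0,1\},\quad\text{with value $0$ if $z$ is a cusp.}
\end{equation}
Using medians, we see that $d$ satisfies the triangle inequality. It is invariant under any orientation preserving action.

\begin{proof}[Proof of the Main Theorem from Theorem \ref{thm:tree}]
Let $\F$ be a Reebless foliation of $M=E_K(p/q)$. Since $|H_1(M)|=p$ is odd, $\F$ is transversely orientable and $p/q\ne20$.

We use the following standard facts \cite{No,CC,Ba,RSS}. The leaves of $\F$ are $\pi_1$-injective, and a transversal in the universal cover meets each leaf at most once. The space $L$ of leaves in the universal cover is an oriented, simply connected 1-manifold, and $G$ preserves its orientation. For $x,y\in L$, the \emph{spine} $[[x,y]]$ consists of $x$, $y$ and the points separating them. It is a finite sequence of disjoint compact intervals, possibly degenerate, and its part between two of its points is their spine. An embedded compact interval is the spine of its endpoints.

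Clearly $[[x,z]]\subset[[x,y]]\cup[[y,z]]$, so having a finite spine is an equivalence relation on $L$. Let $T$ be the quotient. Replacing $x,y$ by equivalent points changes $[[x,y]]$ only by finitely many points, each equivalent to $x$ or $y$. So the image of a spine in $T$ depends only on the classes of its endpoints. It consists of the intervals of the spine joined end to end. These images are the segments of a tree. The orientations of the intervals make $T$ an oriented tree, and $G$ preserves the orientation.

By Theorem \ref{thm:tree}, some equivalence class $Z\subset L$ is $G$-invariant. An interval of $L$ contains at most one point of $Z$. Hence a leaf $S$ of $\F$ covered by a member of $Z$ meets each flow box in at most one plaque, and so is compact. It is two-sided and $H_1(M)$ is finite, so it cuts $M$ into two pieces $M_1,M_2$. By Reeb stability $S$ is not a sphere, since $M\neq S^2\times S^1$. Thus $H_1(S;\mathbb Q)\to H_1(M_i;\mathbb Q)$ has nonzero kernel by duality, and the injection $\pi_1(S)\to\pi_1(M_i)$ is not onto. So $G=\pi_1(M_1)*_{\pi_1(S)}\pi_1(M_2)$ has no global fixed point in its Bass--Serre tree. Orienting each edge from its $M_1$ end to its $M_2$ end, we contradict Theorem \ref{thm:tree}.
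\end{proof}

From now on, $G$ acts on an oriented tree $T$ and preserves the orientation.

%-------------------------------------------------------------------
\section{$kz=z$}\label{sec:fixed}

In this section we determine how $j$ moves a fixed point of $k$. The first lemma will also be used in Section \ref{sec:moved}.

\begin{lem}\label{lem:positive}
\begin{enumerate}
\item If $X\subset T$ satisfies $jX\subset X$ and $k^{-1}X\subset X$, then neither inclusion is proper.
\item If one of $j,k^{-1}$ fixes $z$ and the other one, $g$, does not, then $\delta(g)$ and $\delta(g^{-1})$ have the same sign.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:A}, $j^3k^{-r}jk^{-q}jk^{-r}=1$. This is a positive word in $j$ and $k^{-1}$, which proves (1). If (2) fails, let $X$ consist of $z$ and all directions at $z$ with the sign of $\delta(g)$. The element that fixes $z$ preserves $X$, while $gX\subset\delta(g)\subsetneq X$ by \eqref{eq:ping}. This contradicts (1).
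\end{proof}

The next lemma lets us take square roots in \eqref{eq:squares}.

\begin{lem}\label{lem:root}
Suppose that $g^2z\ne z$ and that $\delta(g^2)$ and $\delta(g^{-2})$ have the same sign. Then $\delta(g)=\delta(g^2)$ and $\delta(g^{-1})=\delta(g^{-2})$.
\end{lem}

\begin{proof}
By symmetry it is enough to prove the first equality. If it fails, then $z\in(gz,g^2z)$. Hence $g^{-1}z\in(z,gz)$ and $g^{-2}z\in(g^{-1}z,z)$, so $\delta(g)=\delta(g^{-1})=\delta(g^{-2})$. Thus $z$ is a cusp of $[gz,g^2z]$, and \eqref{eq:add} gives $d(gz,g^2z)>d(z,gz)$. But $d$ is invariant.
\end{proof}

\begin{prop}\label{prop:fixed}
If $kz=z$ and $jz\ne z$, then $\delta(j)=\delta(j^{-1})$, and $k$ preserves this direction.
\end{prop}

\begin{proof}
By Lemma \ref{lem:positive}(2), $\delta(j)$ and $\delta(j^{-1})$ have the same sign. If they are distinct, then $z$ lies on an axis of $j$ with a cusp at each $j^iz$, so $d(z,j^{-3}z)=3d(z,jz)$. This is impossible, because \eqref{eq:A} gives
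\[
d(z,j^{-3}z)=d(z,jm^{-1}jz)\le 2d(z,jz).
\]
So $\delta(j)=\delta(j^{-1})$; call this direction $D$.

We have $\delta(hgh')=h\delta(g)$ for $h,h'\in\langle k\rangle$, and all the directions $k^iD$ have the same sign. So Lemma \ref{lem:root} applies to the three squares in \eqref{eq:squares}, one after another:
\begin{alignat*}{3}
a^2&=j(mv)^{-1}&\quad\text{gives}\quad&\delta(a)=D,&\quad&\delta(a^{-1})=mvD;\\
j^2&=m^{-1}av&\quad\text{gives}\quad&\delta(j)=m^{-1}D,&&\delta(j^{-1})=mD;\\
b^{-2}&=am&\quad\text{gives}\quad&\delta(b^{-1})=D,&&\delta(b)=vD.
\end{alignat*}
The second line says that $mD=D$, so $\delta(a^{-1})=\delta(b)=vD$. If $vD\ne D$, then $a$ and $b^{-1}$ both map $D\cup\{z\}$ into $D$, by \eqref{eq:ping}. But $ab^{-1}a^2=v^{-1}$ fixes $z$. Hence $vD=mD=D$, and $kD=D$ because $q$ and $r$ are coprime.
\end{proof}

%-------------------------------------------------------------------
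\section{$kz\ne z$}\label{sec:moved}

We now find a point on an axis of $k$ at which $j$ has only three possible behaviours. They are excluded in the three lemmas that follow.

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Suppose that there is no global fixed point. By Lemma \ref{lem:dichotomy}, some point $y$ is fixed by $j$ or lies on an axis of $j$. In either case $y\in[j^{-1}y,jy]$. At any point $z$ moved by $j$,
\begin{equation}\label{eq:y}
\delta(j)=\delta(j^{-1})=D\quad\Longrightarrow\quad y\in D.
\end{equation}
Indeed, if $y\notin D$, then $j^{\pm1}y\in D$ by \eqref{eq:ping}, contrary to the convexity of $D$.

Apply Lemma \ref{lem:dichotomy} to $k$ and $y$. Suppose that $k$ fixes a point $z\in[y,ky]$. Then $jz\ne z$, since $G=\langle j,k\rangle$. By Proposition \ref{prop:fixed} and \eqref{eq:y}, $y$ and $ky$ lie in one direction at $z$, which is absurd. So there is a point $z$ on an axis $A$ of $k$ such that $y$ equals $z$ or lies in a branch at $z$. By \eqref{eq:y}, one of the following holds at $z$.
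\begin{enumerate}
\item $\delta(j)=\delta(j^{-1})$, and this direction is a branch of $A$.
\item $jz=z$.
\item $\delta(j)\ne\delta(j^{-1})$, so that $z$ lies on an axis of $j$.
\end{enumerate}
These contradict Lemmas \ref{lem:branch}, \ref{lem:slopes} and \ref{lem:axes} respectively.
\end{proof}

In the three lemmas, $A$ is an axis of $k$ and $z\in A$.

\begin{lem}\label{lem:branch}
The directions $\delta(j)$ and $\delta(j^{-1})$ cannot be the same branch of $A$.
\end{lem}

\begin{proof}
Suppose that both equal the branch $D$. By \eqref{eq:ping}, $jk^i$ maps $D\cup\{z\}$ into $D$ for all $i\ne0$. By \eqref{eq:A}, $j^{-3}=v^{-1}(jm^{-1})(jv^{-1})$, so $j^{-3}$ maps $D\cup\{z\}$ into $v^{-1}D$. Hence the point $j^{-3}(jz)=j(j^{-3}z)$ lies both in $v^{-1}D$ and in $D$. But these branches are disjoint.
\end{proof}

\begin{lem}\label{lem:slopes}
If $jz=z$, then $p/q=37/2$ or $p/q=20$.
\end{lem}

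\begin{proof}
By Lemma \ref{lem:positive}(2), $\delta(k)$ and $\delta(k^{-1})$ have the same sign. So $A$ has a cusp at each $k^iz$, and $[z,kz]$ is not monotone. Thus $d(z,k^iz)=|i|\tau$, where $\tau=d(z,kz)\ge2$. By \eqref{eq:A} and \eqref{eq:B}, we can write one point $x$ in three ways:
\[
x=jm^{-1}z=vj^{-3}vz=mj^2mv^{-1}z.
\]
Since $j$ fixes $z$, these give
\[
d(x,z)=q\tau,\qquad d(x,vz)=r\tau,\qquad d(x,mz)=|q-r|\tau.
\]
In particular $q\ne r$. By \eqref{eq:tree}, the middle one of the points $z,mz,vz$ of $A$ lies between $x$ and one of the other two. For this triple the value in \eqref{eq:add} is a multiple of $\tau$, so it is $0$.

If $r<q$, the middle point is $vz$, and $q=r+r$ or $q-r=r+(q-r)$. Hence $q=2r$. If $q<r$, the middle point is $mz$, and $q=(r-q)+q$ or $r=(r-q)+(r-q)$. Hence $r=2q$. Finally, $p/q=18+r/q$.
\end{proof}

\begin{lem}\label{lem:axes}
The point $z$ does not lie on an axis of $j$.
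\end{lem}

\begin{proof}
Suppose that $z$ lies on an axis $B$ of $j$. If $\delta(j)\ne\delta(k)$ and $\delta(j^{-1})\ne\delta(k^{-1})$, then by \eqref{eq:ping} the set $X=\{z\}\cup\delta(j)\cup\delta(k^{-1})$ violates Lemma \ref{lem:positive}(1). So $I=A\cap B$ is a nondegenerate interval on which the orders of $A$ and $B$ agree. There are two cases.

\smallskip
(1) \emph{For some $x\in I$, the point $jx$ lies in $I$ and is not its last point.}

Let $H_i$ be the forward direction of $B$ at $j^ix$, so that $jH_i=H_{i+1}\subsetneq H_i$. For $i=0,1$ it is also a forward direction of $A$, and so $mH_i\subset H_i$. By \eqref{eq:B},
\begin{equation}\label{eq:H}
vH_0\subset j^2mj^{-1}(mH_2).
\end{equation}
Since $mH_2\subset mH_1\subset H_1$, this gives $vH_0\subset H_2$. Thus $H_2$ contains a forward half-line of $A$ but not the point $x\in A$. So $j^2x\in A$, and $H_2$ too is a forward direction of $A$. Now $mH_2\subset H_2$, and \eqref{eq:H} improves to $vH_0\subset H_3$. By \eqref{eq:A},
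\[
H_2=jH_1\subset jm^{-1}H_1=jm^{-1}jH_0=vj^{-3}vH_0\subset vH_0\subset H_3,
\]
a contradiction.

\smallskip
(2) \emph{There is no such $x$.}

Then $I$ is bounded in $B$. It is also bounded in $A$. Otherwise it contains a forward or backward orbit of $k$, whose limit in $B$ is fixed by $k$, contrary to Proposition \ref{prop:fixed}. So $I=[s,t]$, with $s<t\le js$ in $B$. Let $C$ be the backward direction of $B$ at $s$, and $D$ the forward direction of $B$ at $t$ (Fig.~\ref{fig:axes}). They are distinct branches of $A$. Since $j^2s>t$,
\begin{equation}\label{eq:CD}
jt\in D,\qquad j^2A\subset D,\qquad j^{-i}(T\setminus D)\subset C\quad(i\ge2).
\end{equation}

\begin{figure}[htb]
\setlength{\unitlength}{0.5cm}
\begin{picture}(17,4)
\put(0,1){\vector(1,0){16}}\put(16.2,0.8){$A$}
\put(4,1){\circle*{0.2}}\put(3.8,0.2){$s$}
\put(8,1){\circle*{0.2}}\put(7.8,0.2){$t$}
\put(12,1){\circle*{0.2}}\put(11.6,0.2){$mt$}
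\put(12,1){\line(1,1){2}}\put(14.1,3.1){$mD$}
\put(1.3,3.1){$C$}\put(10.1,3.1){$D$}\put(5.7,1.3){$B$}
\thicklines
\put(2,3){\line(1,-1){2}}
\put(4,1){\line(1,0){4}}
\put(8,1){\vector(1,1){2}}
\end{picture}
\caption{$A\cap B=[s,t]$}\label{fig:axes}
\end{figure}

By \eqref{eq:B}, $mv^{-1}j^2mt=j^{-2}m^{-1}jt$. By \eqref{eq:CD}, the left side lies in the branch $mv^{-1}D$ and the right side in $C$. So these branches coincide, that is, $vC=mD$. Put $F=j^{-1}mD$. Relations \eqref{eq:A} and \eqref{eq:B} now give
\[
m^{-1}jA=j^{-1}vj^{-3}A\subset F,\qquad m^{-1}j^{-2}A=j^{-1}mj^2A\subset F.
\]
Thus the convex set $F$ meets both $m^{-1}D$ and $m^{-1}C$, and so contains $m^{-1}t$. In other words, $jm^{-1}t\in mD$. Then the convex set $jA$ meets both $mD$ and $D$, and so contains $mt$. Hence $t\in m^{-1}jA\subset F$, that is, $jt\in mD$. This contradicts $jt\in D$.
\end{proof}

%-------------------------------------------------------------------
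\end{document}
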